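\documentclass[final]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ass}[subsection]{Assumption}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cent}{\mathrm C}
\newcommand{\Norm}{\mathrm N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Regular subsections of blocks and the Isaacs--Navarro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block with abelian defect group $D$ and abelian inertial quotient $E$, whose canonical Brauer character extends to its inertia group. We determine the $p'$-parts of the character degrees of $B$ modulo $p$, up to sign, in two situations: when $p$ is odd and at least $32|E|^3\log_2|E|$, and when $p$ is any odd prime and $[D,E]\rtimes E$ is a direct product of Frobenius groups. This proves the blockwise degree congruence conjecture of Isaacs and Navarro for these blocks. The conjecture for arbitrary blocks is not settled here.
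\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group and $p$ an odd prime. For $\chi\in\Irr(G)$ we denote by $r(\chi)$ the $p'$-part of $|G|/\chi(1)$. Let $B$ be a $p$-block of $G$ with defect group $D$ and $b$ its Brauer correspondent in $\Norm_G(D)$. Isaacs and Navarro \cite[Conjecture B]{IN} refined the Alperin--McKay conjecture by predicting a bijection $\chi\mapsto\chi'$ between the height zero characters of $B$ and those of $b$ such that
\[ r(\chi)\equiv\pm r(\chi')\pmod p .\]

They verified this for cyclic $D$. It is also known for symmetric groups \cite{Fong} and for $p$-solvable groups \cite{Turull}, and the bijection of Farmar and Taylor \cite{FT} for finite reductive groups in defining characteristic satisfies the congruence. For abelian $D$ the conjecture is a numerical counterpart of the isometries predicted by Brou\'e \cite{Broue}. For blocks of arbitrary groups such isometries have been constructed for certain small inertial quotients, starting with \cite{Usami,PU}, and for cyclic hyperfocal subgroups \cite{Watanabe}.

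The proof of the blockwise Alperin weight conjecture in the preprint \cite{OpenAI} shows that $B$ and $b$ have the same number of characters whenever $D$ is abelian. This equality says nothing about degrees. The purpose of this paper is to show that it nevertheless forces the congruences for a class of blocks whose inertial quotients are abelian of arbitrary order and rank.

Let $D$ be abelian and let $E$ be the inertial quotient of $B$, of order $e$. The block $b$ has at most $e$ irreducible Brauer characters. We study the case of equality, which means that $E$ is abelian and the canonical Brauer character extends to its inertia group, see Lemma \ref{count}. By a \emph{component} of $D$ we mean a non-trivial direct factor cut out by a primitive idempotent of $\ZZ_pE$. The $p'$-number $\kappa$ below is defined in \ref{setting}; it is the same for $B$ and $b$.

\begin{thm}\label{main}
Let $p$ be odd and let $B$ be a $p$-block with abelian defect group $D$ and inertial quotient $E$ of order $e$. Assume that the Brauer correspondent of $B$ has $e$ irreducible Brauer characters, and that one of the following holds.
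\begin{enumerate}
\item[(i)] $E$ acts faithfully on the product of those components of $D$ that have order at least $32e^3\log_2e$.
\item[(ii)] $D=D_0\times D_1\times\dots\times D_n$ and $E=E_1\times\dots\times E_n$, where $E_i\neq1$ acts freely on $D_i\setminus\{1\}$ and trivially on $D_j$ for $j\ne i$.
\end{enumerate}
Then there is a map $\chi\mapsto O(\chi)$ from $\Irr(B)$ to the set of $E$-orbits on $\Irr(D)$ such that each orbit $O$ has exactly $e/|O|$ preimages and
\[ r(\chi)\equiv\pm\kappa\, e/|O(\chi)| \pmod p .\]
\end{thm}

\begin{cor}\label{corIN}
The Isaacs--Navarro conjecture holds for the blocks in Theorem \ref{main}. In particular it holds if $D$ is abelian, $b$ has $e$ irreducible Brauer characters and $p\geq 32e^3\log_2e$.
\end{cor}

These results fall short of the conjecture for all blocks with abelian defect groups, see Remark \ref{limits}. Besides classical block theory they use two deep theorems, which are stated in \ref{inputs}.

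The proof studies the generalised decomposition numbers at elements of $D$ with trivial stabiliser in $E$, in the tradition of the exceptional character theory of Brauer and Suzuki. In case (i) we show that their Fourier coefficients are close to integers and round them. Rounding of this kind is familiar from the work of Green and Sanders \cite{GS}. In case (ii) we use a quadratic form, as K\"ulshammer and Wada \cite{KW} and Sambale \cite{Sambale} do in order to bound the number of characters. In both cases we obtain an upper bound for $|\Irr(B)|$ which is attained, and we analyse the case of equality.

The notation is fixed in Section \ref{sec_not}. In Section \ref{sec_deg} we relate degrees to generalised decomposition numbers, and in Section \ref{sec_int} we prove the integrality statement on which the rest depends. Section \ref{sec_ext} counts the characters. Cases (i) and (ii) are treated in Sections \ref{sec_large} and \ref{sec_frob}, and the last section deduces the theorem and the corollary.

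\section{Notation and basic facts}\label{sec_not}
For standard results of block theory we refer to \cite{Navarro} and \cite[Chapter 1]{Sambale}.

\begin{notation}\label{setting}
Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$ and $\fp$ its maximal ideal. We regard character values both as complex numbers and as elements of $\cO$. The idempotent of a block $B$ is written $1_B$, and $k(B)$ and $l(B)$ are the numbers of its irreducible ordinary and Brauer characters.

Throughout, $B$ is a block of $G$ with abelian defect group $D$ and maximal subpair $(D,b_D)$. We put
\[ C:=\Cent_G(D),\qquad T:=\Norm_G(D,b_D),\qquad E:=T/C,\qquad e:=|E| .\]
So $E$ is a $p'$-group acting faithfully on $D$. Let $\zeta\in\Irr(b_D)$ be the canonical character. It has defect zero as a character of $C/D$, and its restriction $\zeta^\circ$ to $p$-regular elements is the only irreducible Brauer character of $b_D$. The integer $\kappa:=|C:D|/\zeta(1)$ is prime to $p$.

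For an $E$-orbit $O$ on $\Irr(D)$ let $\theta_O:=\sum_{\lambda\in O}\lambda$ and $e_O:=e/|O|$. For $m$ prime to $p$ let $\sigma_m$ be the Galois automorphism that raises $p$-power roots of unity to the $m$th power and fixes $p'$-roots of unity.
\end{notation}

\begin{notation}[Subsections]\label{subs}
For $u\in D$ let $b_u$ be the block of $\Cent_G(u)$ induced by $b_D$. It has defect group $D$ and inertial quotient $\Cent_E(u)$. If $u$ runs through a set $D/E$ of orbit representatives, the pairs $(u,b_u)$ represent the conjugacy classes of $B$-subsections.

For $\chi,\psi\in\ZZ\Irr(B)$ we have the contribution
\[ m^u_{\chi\psi}:=\sum_{\varphi,\varphi'\in\IBr(b_u)} d^u_{\chi\varphi}\,c^{\varphi\varphi'}\,\overline{d^u_{\psi\varphi'}}, \]
where $(c^{\varphi\varphi'})$ is the inverse of the Cartan matrix of $b_u$. It depends only on the $E$-orbit of $u$. Moreover $m^u_{\chi\chi}\ge0$ and $\sum_{u\in D/E}m^u_{\chi\psi}=\langle\chi,\psi\rangle$. By the $*$-construction of Brou\'e and Puig \cite{BP1}, every $E$-stable generalised character $\eta$ of $D$ satisfies
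\begin{equation}\label{star}
\sum_{u\in D/E}\eta(u)\,m^u_{\chi\psi}=\langle\eta*\chi,\psi\rangle\in\ZZ .
\end{equation}

We call $u$ \emph{regular} if $\Cent_E(u)=1$. In this case $b_u$ is nilpotent. By \cite{BP2} it has a single irreducible Brauer character $\varphi_u$, this character lifts to an ordinary character of height zero, and the Cartan matrix is $(|D|)$. We write $d_\chi(u):=d^u_{\chi\varphi_u}$. Thus $m^u_{\chi\psi}=d_\chi(u)\overline{d_\psi(u)}/|D|$. The number $d_\chi(u)$ is an integral combination of $p$-power roots of unity. It depends only on the $E$-orbit of $u$, and $d_\chi(u^m)=\sigma_m(d_\chi(u))$. For regular $u,v$ the orthogonality relations read
\begin{equation}\label{orth}
\sum_{\chi\in\Irr(B)}d_\chi(u)\overline{d_\chi(v)}=
\begin{cases}|D|&\text{if $u$ and $v$ are $E$-conjugate},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{notation}

\begin{thm}\label{inputs}
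Let $A$ be a block of a finite group with abelian defect groups.
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 1.1]{KM})} All characters in $\Irr(A)$ have height zero.
\item[(b)] {\rm(\cite[Corollary 1.2]{OpenAI})} The block $A$ and its Brauer correspondent have the same number of irreducible Brauer characters.
\end{enumerate}
\end{thm}

\section{Degrees and regular subsections}\label{sec_deg}
In this section we show that $d_\chi(u)$ determines $r(\chi)$ modulo $p$ up to sign. Congruences of this type go back to Brauer. We give proofs because the constant matters.

If $C\le H\le G$ and $\beta$ is a generalised ordinary or Brauer character of $H$, let $\nu(\beta)\in\ZZ$ be the multiplicity of $\zeta^\circ$ in the restriction of $\beta$ to the $p$-regular elements of $C$. We fix a primitive idempotent $j$ of $\cO C1_{b_D}$. Then $\nu(\chi)=\chi(j)$ for ordinary characters $\chi$. For $x\in\cO G$ let $x_C\in\cO C$ be obtained by deleting all terms outside $C$.

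\begin{lem}\label{nu}
Let $\chi\in\Irr(G)$.
\begin{enumerate}
\item[(a)] If $\chi\in\Irr(B)$, then $\nu(\chi)\equiv\kappa e\,\chi(1)/|G:D|\pmod p$. In particular $\nu(\chi)\,r(\chi)\equiv\kappa e\pmod p$.
\item[(b)] If $\chi\notin\Irr(B)$, then $\nu(\chi)\equiv0\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The element $z:=\Tr_D^G(j)$ is central, and the central character of $\chi$ satisfies $\omega_\chi(z)=|G:D|\,\nu(\chi)/\chi(1)$. Put $N:=\Norm_G(D)$. The formula for the Brauer homomorphism on relative traces gives $z_C\equiv\Tr_D^N(j)\pmod\fp$. Since $b_D$ induces to $B$,
\[ \omega_\chi(z)\equiv\omega_\zeta\bigl(\Tr_D^N(j)\bigr)=\kappa\sum_{g\in N/C}\zeta(j^g)=\kappa e\pmod\fp .\]
Here we used that $\zeta(j^g)$ is $1$ for $g\in T$ and $0$ otherwise. By \ref{inputs}(a) the number $|G:D|/\chi(1)$ is prime to $p$ and equals $r(\chi)$. Both claims follow.

(b) If $x\in\cO G$ commutes with $D$, then $\chi(x)\equiv\chi(x_C)\pmod\fp$, because the $D$-conjugacy classes in $G\setminus C$ have length divisible by $p$. For $x=j1_B$ we have $\chi(x)=0$ and $x_C\equiv j\pmod\fp$.
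\end{proof}

\begin{lem}\label{sign}
Let $u\in D$ be regular. There is a sign $\varepsilon_u$ with $\nu(\varphi_u)\equiv\varepsilon_u\pmod p$, and
\[ \varepsilon_u d_\chi(u)\equiv\nu(\chi)\pmod\fp\qquad\text{for all }\chi\in\ZZ\Irr(B).\]
The sign is unchanged if $u$ is replaced by an $E$-conjugate or by another generator of $\langle u\rangle$.
\end{lem}

\begin{proof}
Let $H:=\Cent_G(u)$ and $\varphi:=\varphi_u$. The projective indecomposable character of $b_u$ equals $|D|\varphi$ on $p$-regular elements. Hence
\[ 1_{b_u}=\frac{\varphi(1)}{|H:D|}\sum_{s\in H_{p'}}\varphi(s^{-1})\,s .\]
The same description of the projective character of $b_D$ yields
\[ \sum_{s\in C_{p'}}\varphi(s^{-1})\zeta(s)=|C:D|\,\nu(\varphi). \]
We apply Lemma \ref{nu}(a) to a lift of $\varphi$ in the block $b_u$, whose inertial quotient is trivial, and obtain
\[ 1\equiv\omega_\zeta\bigl((1_{b_u})_C\bigr)=\frac{\kappa\,\varphi(1)}{|H:D|}\,\nu(\varphi)\equiv\nu(\varphi)^2\pmod\fp .\]
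This gives $\varepsilon_u$, which is unique as $p$ is odd.

The $p$-element $u$ commutes with $j$, so $\nu(\chi)=\chi(j)\equiv\chi(uj)\pmod\fp$. Decomposing the restriction of $\chi$ to $H$ we get
\[ \chi(uj)=\sum_{\varphi'\in\IBr(H)}d^u_{\chi\varphi'}\,\nu(\varphi') .\]
Each $\varphi'\neq\varphi$ is an integral combination of restrictions of ordinary characters outside $b_u$. So $p$ divides $\nu(\varphi')$ by Lemma \ref{nu}(b) applied to $b_u$, and the congruence follows. The last statement holds because $\zeta$ is $T$-invariant and $\varphi_u$ depends only on $\langle u\rangle$.
\end{proof}

From now on we write $\delta_\chi(u):=\varepsilon_ud_\chi(u)$ for regular $u$.

\section{Integrality of Fourier coefficients}\label{sec_int}
The $*$-construction controls products of two generalised decomposition numbers. We separate the factors by extracting a $p$-adic square root.

\begin{lem}\label{root}
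For $\chi\in\Irr(B)$ there is an element of $\ZZ_p\Irr(D)$ that agrees with $\delta_\chi$ on all regular elements.
\end{lem}

\begin{proof}
We may assume that regular elements exist. Let $\psi$ be the $B$-component of the induced character $\zeta^G$. Then
\[ \psi(1)=\zeta^G(1_B)=|G:C|\,\zeta(1)\,\omega_\zeta\bigl((1_B)_C\bigr), \]
and the last factor is congruent to $1$ modulo $\fp$. Hence $\nu(\psi)\equiv e\pmod p$ by Lemma \ref{nu}(a). Both $\zeta$ and $B$ are fixed by every $\sigma_m$, and so is $\psi$. Therefore $d_\psi(u)\in\ZZ$ for regular $u$.

For $\xi\in\ZZ\Irr(B)$ define an $E$-stable function on $D$ by
\[ f_\xi(u):=|D|\,|\Cent_E(u)|\,m^u_{\xi\psi}. \]
If $\lambda$ lies in the orbit $O$, then \eqref{star} gives
\[ |O|\,\langle f_\xi,\lambda\rangle=\langle f_\xi,\theta_O\rangle
=e\sum_{u\in D/E}\overline{\theta_O(u)}\,m^u_{\xi\psi}\in e\ZZ .\]
So $f_\xi$ is a generalised character. For regular $u$ we have $f_\xi(u)=\delta_\xi(u)\delta_\psi(u)$.

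The ring $\ZZ_p\Irr(D)$ is the group ring of a $p$-group. It is complete and local, and its residue map is evaluation at any element of $D$ modulo $\fp$. By Lemma \ref{sign} the residue of $f_\psi$ is $e^2$. Since $p$ is odd, Hensel's lemma provides a unit $w$ with residue $e$ and $w^2=f_\psi$. For regular $u$ we have $w(u)=\pm\delta_\psi(u)$, and both $w(u)$ and $\delta_\psi(u)$ are congruent to $e$. Thus $w(u)=\delta_\psi(u)$, and $f_\chi w^{-1}$ has the required property.
\end{proof}

\begin{ass}\label{assS}
We are given a decomposition $D=D_0\times D_1\times\dots\times D_n$ into $E$-stable subgroups, with $D_i\ne1$ for $i\ge1$, such that all elements of
\[ S:=\{(u_0,\dots,u_n)\in D\mid u_i\neq1\text{ for all }i\ge1\} \]
are regular. We identify $\Irr(D)$ with $\prod_i\Irr(D_i)$. For $\chi\in\Irr(B)$ and $\eta\in\ZZ\Irr(D)$ we set
\[ x_\chi(\eta):=\frac1{|D|}\sum_{u\in S}\delta_\chi(u)\overline{\eta(u)} .\]
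\end{ass}

By Fourier inversion, $\sum_\lambda x_\chi(\lambda)\lambda$ equals $\delta_\chi$ on $S$ and vanishes outside $S$. The function $\lambda\mapsto x_\chi(\lambda)$ is constant on $E$-orbits.

\begin{prop}\label{integral}
Suppose that Assumption \ref{assS} holds. The numbers $x_\chi(\eta)$ are rational and have the following properties.
\begin{enumerate}
\item[(a)] If $\eta$ vanishes outside $S$, then $x_\chi(\eta)\in\ZZ$.
\item[(b)] $\sum_{\lambda\in\Irr(D)}x_\chi(\lambda)^2\le e$.
\item[(c)] If $\lambda\in O$, then $\sum_{\chi\in\Irr(B)}x_\chi(\lambda)^2\le e_O+e\,|D\setminus S|/|D|$.
\item[(d)] If $\eta$ vanishes outside $S$, then $\sum_{\chi\in\Irr(B)}x_\chi(\eta)^2=\sum_Oe_O\langle\theta_O,\eta\rangle^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The automorphism $\sigma_m$ permutes the terms of the sum defining $x_\chi(\eta)$ via $u\mapsto u^m$. Hence $|D|\,x_\chi(\eta)\in\ZZ$. If $\eta$ vanishes outside $S$, then also $x_\chi(\eta)\in\ZZ_p$ by Lemma \ref{root}. This proves (a).

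As $E$ acts freely on $S$, Parseval's identity gives (b):
\[ \sum_\lambda x_\chi(\lambda)^2=\frac1{|D|}\sum_{u\in S}|d_\chi(u)|^2=e\sum_{u\in S/E}m^u_{\chi\chi}\le e .\]

The signs $\varepsilon_u$ are constant on orbits, so \eqref{orth} shows for every $\eta$ that
\[ \sum_\chi x_\chi(\eta)^2=\sum_{g\in E}\frac1{|D|}\sum_{u\in S}\overline{\eta(u)}\,\eta(u^g).\]
If $S$ is replaced by $D$, the right hand side becomes
\[ \sum_{g\in E}\langle\eta^g,\eta\rangle=\sum_Oe_O\langle\theta_O,\eta\rangle^2 . \]
This gives (d). For $\eta=\lambda$ the replacement changes the value by at most $e\,|D\setminus S|/|D|$, which gives (c).
\end{proof}

\section{Extensions and the number of characters}\label{sec_ext}
This is the only section in which \ref{inputs}(b) is used.

\begin{lem}\label{count}
Let $b$ be the Brauer correspondent of $B$. Then $l(b)\le e$, with equality if and only if $E$ is abelian and $\zeta^\circ$ extends to $T$. In that case
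\begin{equation}\label{k}
k(B)=\sum_Oe_O .
\end{equation}
\end{lem}

\begin{proof}
By Clifford theory the irreducible Brauer characters of $b$ correspond to those of $T$ lying over $\zeta^\circ$. These correspond in turn to the simple modules of a twisted group algebra of $E$ over $\overline{\mathbb F}_p$, whose cohomology class is the obstruction to extending $\zeta^\circ$. This algebra is semisimple of dimension $e$. So it has at most $e$ simple modules, with equality exactly when all of them have dimension one. That happens if and only if the class is trivial and $E$ is abelian.

Assume equality and let $u\in D$. Then $\zeta^\circ$ also extends to $T\cap\Cent_G(u)$, so the Brauer correspondent of $b_u$ has $|\Cent_E(u)|$ irreducible Brauer characters. By \ref{inputs}(b) we get $l(b_u)=|\Cent_E(u)|$. Brauer's formula now yields
\[ k(B)=\sum_{u\in D/E}l(b_u)=\frac1e\sum_{u\in D}|\Cent_E(u)|^2=\frac1e\sum_{g,h\in E}|\Cent_D(\langle g,h\rangle)| .\]
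For $U\le E$ coprime action gives $|\Cent_D(U)|=|D:[D,U]|$, which is the number of $U$-invariant characters in $\Irr(D)$. The same computation with $\Irr(D)$ in place of $D$ therefore shows that the sum equals $\sum_Oe_O$.
\end{proof}

In the next two sections we deduce from \eqref{k} the following statement, for a suitable decomposition as in Assumption \ref{assS}.
\begin{enumerate}
\item[$(\ast)$] There is a map $\chi\mapsto O(\chi)$ on $\Irr(B)$ such that each orbit $O$ has $e_O$ preimages, and each $\delta_\chi$ agrees on $S$ with one of the two functions $\pm\theta_{O(\chi)}$.
\end{enumerate}

\section{Application to defect groups with large components}\label{sec_large}
In this section $E$ is abelian, $e\ge2$, and condition (i) of Theorem \ref{main} holds. Put $q:=32e^3\log_2e$.

A component of $D$ is a module over an unramified extension of $\ZZ_p$ on which $E$ acts by $p'$-roots of unity. If $\xi\ne1$ is such a root, then $\xi-1$ is a unit. So every non-trivial element of the component has as its stabiliser the kernel of the action on that component.

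By (i) we can successively choose components $D_1,\dots,D_n$ of order at least $q$ such that the groups $\Cent_E(D_1\cdots D_i)$ decrease strictly from $E$ to $1$. Then $2^n\le e$. With $D_0$ the product of the remaining components, Assumption \ref{assS} holds.

Let $M:=\Irr(D_1)\times\dots\times\Irr(D_n)$. For $\mu\in M$ and $J\subseteq\{1,\dots,n\}$ put $\mu_J:=\prod_{i\in J}\mu_i$. For a real function $f$ on $\Irr(D)$ define
\[ (\Delta_\mu f)(\lambda):=\sum_J(-1)^{|J|}f(\lambda\mu_J) .\]
This is the inner product of $F:=\sum_\lambda f(\lambda)\lambda$ with the generalised character $\lambda\prod_i(1-\mu_i)$. The latter vanishes outside $S$. Conversely, for each $u\in S$ there is some $\mu$ with $\prod_i(1-\mu_i(u))\ne0$. Therefore
\begin{equation}\label{vanish}
\Delta_\mu f=0\text{ for all }\mu\in M\quad\Longleftrightarrow\quad F\text{ vanishes on }S .
\end{equation}

\begin{lem}\label{round}
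For each $\chi\in\Irr(B)$ there is an $E$-invariant function $a_\chi\colon\Irr(D)\to\ZZ$ such that
\[ |x_\chi(\lambda)-a_\chi(\lambda)|\le\frac1{4e}\qquad\text{for all }\lambda, \]
and $\sum_\lambda a_\chi(\lambda)\lambda$ agrees with $\delta_\chi$ on $S$.
\end{lem}

\begin{proof}
Write $x$ for $x_\chi$ and fix $\lambda$. The class function $\sum_{\lambda'}x(\lambda')\lambda'$ vanishes at every $u$ with $u_i=1$, where $i\geq1$. Hence $x$ sums to zero over each coset of $\Irr(D_i)$.

It follows that the functions $\mu\mapsto x(\lambda\mu_J)$ on $M$ are pairwise orthogonal. Indeed, if $i$ lies in $J$ but not in $J'$, the product of the functions for $J$ and $J'$ has sum zero over $\mu_i$. By Proposition \ref{integral}(b) the function for $J$ has mean square at most $e/q^{|J|}$. Consequently the mean square of
\[ \mu\longmapsto(\Delta_\mu x)(\lambda)-x(\lambda)=\sum_{J\neq\emptyset}(-1)^{|J|}x(\lambda\mu_J) \]
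is at most
\[ e\bigl((1+1/q)^n-1\bigr)\le\frac{2ne}q\le\frac1{16e^2}. \]
So $|(\Delta_\mu x)(\lambda)-x(\lambda)|\le1/(4e)$ for some $\mu$. The number $(\Delta_\mu x)(\lambda)$ is an integer by Proposition \ref{integral}(a).

Let $a_\chi(\lambda)$ be the integer nearest to $x(\lambda)$. It satisfies the stated bound, and $a_\chi$ is $E$-invariant because $x$ is. For every $\mu$, the values of $\Delta_\mu(x-a_\chi)$ are integers of absolute value at most $2^n/(4e)\le1/4$. Hence they vanish, and \eqref{vanish} gives the last assertion.
\end{proof}

\begin{prop}\label{caseone}
In the situation of this section, equation \eqref{k} implies $(\ast)$.
\end{prop}

\begin{proof}
Write $a_\chi(O)$ for the value of $a_\chi$ on an orbit $O$, and let $\lambda\in O$. As $a_\chi(O)$ is an integer, Lemma \ref{round} gives $|x_\chi(\lambda)|\ge(1-\frac1{4e})|a_\chi(O)|$. We have $|D\setminus S|/|D|\le n/q$, so Proposition \ref{integral}(c) yields
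\[ \Bigl(1-\frac1{2e}\Bigr)\sum_\chi a_\chi(O)^2\le e_O+\frac{ne}q<e_O+\frac14 .\]
On the other hand, $e_O\le e$ and $e\geq2$ imply
\[ \Bigl(1-\frac1{2e}\Bigr)(e_O+1)\ge e_O+\frac14 . \]
Hence $\sum_\chi a_\chi(O)^2\le e_O$ for every $O$.

By Lemmas \ref{nu}(a) and \ref{sign} the function $\delta_\chi$ has no zero on $S$. So no $a_\chi$ is identically zero, and
\[ k(B)\le\sum_\chi\sum_Oa_\chi(O)^2\le\sum_Oe_O=k(B).\]
Equality holds throughout. Thus each $a_\chi$ is non-zero on exactly one orbit $O(\chi)$, where its value is $\pm1$, and each orbit $O$ occurs exactly $e_O$ times.
\end{proof}

\section{Application to products of Frobenius groups}\label{sec_frob}
In this section condition (ii) of Theorem \ref{main} holds, where $n=0$ is allowed. The given decomposition of $D$ satisfies Assumption \ref{assS}.

For $i\ge1$ let $\mu_{i,0},\dots,\mu_{i,t_i}$ represent the $E_i$-orbits on $\Irr(D_i)$, so that $t_i\ge1$. Let $\theta_{i,j}$ be the orbit sum of $\mu_{i,j}$, restricted to $D_i\setminus\{1\}$. These functions span a lattice $L_i$ of rank $t_i$, the only relation being $\sum_j\theta_{i,j}=0$. The restrictions to $S$ of the $E$-stable generalised characters of $D$ form the lattice
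\[ L=\ZZ\Irr(D_0)\otimes L_1\otimes\dots\otimes L_n . \]
The restrictions of the $\theta_O$, which we again denote by $\theta_O$, are the elements $\lambda_0\otimes\theta_{1,j_1}\otimes\dots\otimes\theta_{n,j_n}$ with $\lambda_0\in\Irr(D_0)$.

\begin{lem}\label{inL}
For $\chi\in\Irr(B)$ the restriction of $\delta_\chi$ to $S$ is a non-zero element of $L$.
\end{lem}

\begin{proof}
For $\lambda=\lambda_0\lambda_1\cdots\lambda_n$ put
\[ a(\lambda):=x_\chi\Bigl(\lambda_0\prod_{i\ge1}(\lambda_i-1)\Bigr). \]
This is an $E$-invariant function, with integer values by Proposition \ref{integral}(a). Expanding the product shows that $a-x_\chi$ is a sum of functions each of which is independent of some $\lambda_i$ with $i\ge1$. For such a function $f$, the class function $\sum f(\lambda)\lambda$ has the regular character of $D_i$ as a factor and so vanishes on $S$. Hence $\sum a(\lambda)\lambda$ agrees with $\delta_\chi$ on $S$. The restriction is non-zero by Lemmas \ref{nu}(a) and \ref{sign}.
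\end{proof}

Let $\mathcal H$ be the family of generalised characters
\[ \lambda_0\prod_{i=1}^n(\mu_{i,j_i}-\mu_{i,j_i'}),\qquad\lambda_0\in\Irr(D_0),\quad 0\le j_i<j_i'\le t_i .\]
They vanish outside $S$, so we can define a quadratic form on $L$ by
\[ Q(F):=\frac1{t_1\cdots t_n}\sum_{\eta\in\mathcal H}\langle F,\eta\rangle^2 .\]
The next lemma is in the spirit of Kitaoka's results on minimal vectors of tensor products \cite[Chapter 7]{Kitaoka}.

\begin{lem}\label{minimal}
For $0\ne F\in L$ we have $Q(F)\ge1$, with equality if and only if $F=\pm\theta_O$ for some $O$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the form is the usual inner product. For $n\ge1$ let $t:=t_n$, and let $L'$ and $Q'$ be the lattice and the form belonging to $D_0\times\dots\times D_{n-1}$. Write $F=\sum_{j=0}^tF_j\otimes\theta_{n,j}$ with $F_j\in L'$. The $F_j$ are unique up to adding one and the same element to all of them, and
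\[ Q(F)=\frac1t\sum_{j<j'}Q'(F_j-F_{j'}).\]

If $F\ne0$, the $F_j$ are not all equal. Then at least $t$ of the differences are non-zero, and exactly $t$ are non-zero only if all but one of the $F_j$ coincide. By induction $Q(F)\ge1$. In the case of equality we may assume that only one $F_j$ is non-zero. Then $Q(F)=Q'(F_j)$, and induction gives the assertion. The same formula shows that $Q(\theta_O)=1$.
\end{proof}

\begin{prop}\label{casetwo}
In the situation of this section, equation \eqref{k} implies $(\ast)$.
\end{prop}

\begin{proof}
Summing Proposition \ref{integral}(d) over $\mathcal H$ gives
\[ \sum_\chi Q(\delta_\chi)=\sum_Oe_O\,Q(\theta_O)=\sum_Oe_O=k(B).\]
By Lemmas \ref{inL} and \ref{minimal}, each $\delta_\chi$ is therefore of the form $\pm\theta_O$ on $S$.

It remains to determine the multiplicities. The inner products with the elements of $\mathcal H$ span the dual space of $L\otimes\QQ$. So Proposition \ref{integral}(d) shows that
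\[ \sum_\chi\delta_\chi\otimes\delta_\chi=\sum_Oe_O\,\theta_O\otimes\theta_O\qquad\text{in }L\otimes L .\]

If $t_i\ge2$, the tensors $\theta_{i,j}\otimes\theta_{i,j}$ for $0\le j\le t_i$ are linearly independent. Indeed, in the basis $\theta_{i,1},\dots,\theta_{i,t_i}$ only the one with $j=0$ has off-diagonal entries. If $t_i=1$, the two tensors are equal. Taking tensor products, we see that the distinct elements among the $\theta_O\otimes\theta_O$ are linearly independent.

Hence, for each $F\in L$, the number of $\chi$ with $\delta_\chi=\pm F$ is the sum of the $e_O$ over all orbits with $\theta_O=\pm F$. Distributing these characters among those orbits gives $(\ast)$.
\end{proof}

\section{Application to the Isaacs--Navarro conjecture}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count} the group $E$ is abelian and \eqref{k} holds. If $e=1$, then (ii) holds with $n=0$. So Proposition \ref{caseone} or Proposition \ref{casetwo} gives $(\ast)$ in all cases. Let $u\in S$ and $\chi\in\Irr(B)$. By Lemma \ref{sign},
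\[ \nu(\chi)\equiv\delta_\chi(u)=\pm\theta_{O(\chi)}(u)\equiv\pm|O(\chi)|\pmod\fp .\]
Together with $\nu(\chi)r(\chi)\equiv\kappa e\pmod p$ from Lemma \ref{nu}(a), this is the asserted congruence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corIN}]
The pair $(D,b_D)$ is also a maximal subpair of the block $b$ of $\Norm_G(D)$, and it gives the same $C$, $T$, $E$ and $\kappa$. As $b$ is its own Brauer correspondent, Theorem \ref{main} applies to both $B$ and $b$. We match the fibres of the two maps over each orbit $O$. The result is a bijection $\Irr(B)\to\Irr(b)$ preserving $r$ modulo $p$ up to sign. All these characters have height zero by \ref{inputs}(a).

Finally, every component of $D$ has order at least $p$. So condition (i) holds if $p\ge32e^3\log_2e$.
\end{proof}

\begin{rem}\label{limits}
Sections \ref{sec_deg} and \ref{sec_int} impose no condition on the structure of $E$ or on extensions of $\zeta^\circ$. The conclusion, however, depends on $k(B)$ attaining the upper bound $\sum_Oe_O$. If $E$ is non-abelian or $\zeta^\circ$ does not extend to $T$, then $k(B)$ is smaller and our argument does not determine the degrees. Blocks with $l(b)=e$ that satisfy neither (i) nor (ii) are not covered either.
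\end{rem}

\end{document}
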